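\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{literal}}
\newtheorem*{corC}{Corollary \ref{quartics}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
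\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\U}{\mathscr U}
\newcommand{\ZZ}{\mathscr Z}
\newcommand{\PP}{\mathscr P}
\newcommand{\Mot}{\mathsf M}
\newcommand{\Wt}{\mathsf W}
\newcommand{\Ztr}{\Z_{\mathrm{tr}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sbb}[1]{[#1]_{\mathrm{sb}}}

\title{Inclusions of Lattice Polytopes and Decompositions of the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moe asked whether stable irrationality passes from a lattice polytope $\delta$ to every lattice polytope $\Delta\supset\delta$ with $\delta\not\subset\partial\Delta$. He proved this for $\dim\Delta\le4$, and for $\dim\delta=\dim\Delta$ under a condition (M). We prove that the absence of a decomposition of the diagonal passes from $\delta$ to $\Delta$, in every dimension and codimension, if $\Delta$ is smooth and $\delta$ is arbitrary, or if $\delta$ is down-closed and $\Delta$ is arbitrary. In equal dimensions it suffices that the lattice points of $\delta$ generate the lattice. For stable irrationality itself, we replace (M) by a weaker condition, which holds for every polytope with a regular unimodular triangulation.
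\end{abstract}

\maketitle

\section*{Introduction}

A variety is \emph{stably rational} if its product with some projective space is rational. Most recent proofs of stable irrationality go by degeneration. They use either the decomposition of the diagonal, following Voisin \cite{Voi15}, or the motivic volume of Nicaise--Shinder \cite{NS}. The first obstruction is measured by the \emph{torsion order} $\Tor(X)\in\Z_{>0}\cup\{\infty\}$ of a smooth projective variety $X$. It equals $1$ exactly when $X$ has a decomposition of the diagonal, which is the case if $X$ is stably rational or retract rational.

Nicaise--Ottem \cite{NO} call a lattice polytope $\Delta$ stably rational if a very general hypersurface $Z_\Delta$ with Newton polytope $\Delta$ is stably rational. Likewise, we write $\Tor(\Delta)$ for the torsion order of a resolution of $Z_\Delta$. Call a lattice polytope $\delta\subset\Delta$ \emph{interior} if $\delta\not\subset\partial\Delta$. A regular subdivision of $\Delta$ gives a degeneration of $Z_\Delta$ whose motivic volume is the alternating sum of the classes of the $Z_\delta$, where $\delta$ runs over the interior cells. One therefore expects a single stably irrational interior subpolytope to make $\Delta$ stably irrational. The difficulty is that its term may cancel.

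Moe \cite{Moe} posed this inclusion problem and solved it for $\dim\Delta\le4$. In higher dimension he solved it when $\dim\delta=\dim\Delta$ and $\delta$ satisfies his condition (M). This asks for enough reduced monomials: each facet must have a lattice point of $\delta$ at height one over it and at height at most one over all other facets. He also gave a variant for smooth $\delta$ under a hypothesis on subdivisions. In positive codimension he treated the case where $\delta$ satisfies (M) and $\Delta$ contains an iterated double cone of height one over $\delta$.

The bound for projective hypersurfaces obtained in this way has since been superseded. After work of Lange--Schreieder \cite{LS} and Hotchkiss \cite{Hot}, B\"ohning, von Bothmer, Pirutka and Zhang \cite{BBPZ} showed that very general hypersurfaces of degree at least four and positive dimension have no decomposition of the diagonal. The inclusion theorems themselves have, as far as we know, not been improved. The cycle-theoretic methods of \cite{LS,LZ,FL}, which build on \cite{PS}, handle particular degenerations. They require as input that the diagonal does not decompose even relative to a boundary divisor.

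Our main result needs no such input. Call $\delta$ \emph{down-closed} if, in suitable affine lattice coordinates on its affine span, $\delta\subset\R^d_{\ge0}$ and $\delta$ contains with each lattice point $m$ all lattice points $m'$ with $0\le m'\le m$ coordinatewise. Examples are the polytopes of hypersurfaces in products of projective spaces and of cyclic covers of projective space. Say that $\delta$ satisfies \emph{condition} (G) if, for each facet, the heights of the lattice points of $\delta$ over that facet have greatest common divisor one. This follows from (M). It also holds whenever the lattice points of $\delta$ affinely generate the lattice, in particular for all smooth and all normal polytopes.

\begin{thmA}
Let $\delta\subset\Delta$ be lattice polytopes with $\delta\not\subset\partial\Delta$ and $\dim\delta\ge2$. Assume one of the following.
\begin{enumerate}
\item $\Delta$ is smooth.
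\item $\delta$ is down-closed.
\item $\dim\delta=\dim\Delta$ and $\delta$ satisfies \textup{(G)}.
\end{enumerate}
If $\delta$ has no decomposition of the diagonal, then $\Delta$ has none, and so $\Delta$ is not stably rational. More precisely, if $\Tor(\Delta)$ is finite, then $\Tor(\delta)$ is finite and each of its prime factors divides $\Tor(\Delta)$.
\end{thmA}

The finiteness of $\Tor(\delta)$ holds for all pairs, without (1)--(3). Case (1) settles the inclusion problem for decompositions of the diagonal for all ample hypersurfaces in smooth projective toric varieties. Here $\delta$ may be an empty simplex, for which there is no variation of stable birational type to exploit. Case (2) puts no condition on $\Delta$, and gives the following.

\begin{corC}
A lattice polytope is not stably rational if it contains a copy of $4\Delta_d$ with $d\ge2$, or of $3\Delta_4$, that does not lie in its boundary. Here $\Delta_d$ is the standard $d$-simplex.
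\end{corC}

The hypothesis on $\delta$ in Theorem \ref{main} is a priori stronger than stable irrationality. Assuming only the latter, we prove the next result. Condition (W) is given in Definition \ref{defW}. It follows from (M), and also from the existence of a regular unimodular triangulation.

\begin{thmB}
Let $\delta\subset\Delta$ be lattice polytopes of the same dimension $\ge2$. If $\delta$ satisfies \textup{(W)} and is not stably rational, then $\Delta$ is not stably rational.
\end{thmB}

We do not solve the inclusion problem for arbitrary pairs, in either form. Remark \ref{missing} identifies a statement about cyclic covers that would remove the assumptions (1)--(3).

To prove Theorem \ref{main} we replace the alternating sum by a complex. This idea is due to Hotchkiss--Stapleton \cite{HS}, who lifted the motivic volume to a functor with values in a homotopy category. In a complex, $Z_\delta$ can cancel only through the inclusion maps to and from neighbouring cells. The main new point is that, modulo a prime, these maps can be forced to generate nil ideals. We obtain this from the rigidity of Chow groups with finite coefficients \cite{Lec}, which takes over the role of variation in \cite{Moe}.

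Sections \ref{sec1} and \ref{sec2} construct the complex in the form we need. Section \ref{sec3} contains the rigidity arguments, and Section \ref{sec4} the proof of Theorem \ref{main}. Section \ref{sec5} proves Theorem \ref{literal} by a separate argument. Section \ref{sec6} gives applications.

\subsection*{Notation}
The field $k$ is uncountable, algebraically closed and of characteristic $0$. Varieties are irreducible and quasi-projective. The polytope $\Delta$ is full-dimensional in $M_\R$, where $M$ is a lattice. Lattice notions for a subpolytope $\delta$, such as its width, refer to $M\cap\aff\delta$. The \emph{height} of $v\in M$ over $\delta$ is its lattice distance from $\aff\delta$ inside $\aff(\delta\cup\{v\})$. The coefficient ring $\Lambda$ is $\Q$ or $\F_p$.

\section{Zero-cycles and degenerations}\label{sec1}

\subsection{Birational correspondences}
Let $X$ be a smooth projective variety. Then $\Tor(X)$ is the order of the class of the generic point in $\CH_0(X_{k(X)})/\CH_0(X)$. It is a stable birational invariant, and is unchanged by extensions of algebraically closed fields \cite{CL}.

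Consider the category of covariant effective Chow motives with coefficients in $\Lambda$. Let $\CC=\CC_\Lambda$ be its quotient by the ideal of morphisms that factor through an object $\mathbf 1^{\oplus a}\oplus(N\otimes\mathbb L)$, where $\mathbb L$ is the Lefschetz motive. By \cite[\S2]{KS}, the group of morphisms in $\CC$ between smooth projective varieties is
\[
[X,Y]=\bigl(\CH_0(Y_{k(X)})/\CH_0(Y)\bigr)\otimes\Lambda .
\]
Rational maps define morphisms in $\CC$, and birational maps define isomorphisms. We may thus regard any smooth variety $U$ as an object of $\CC$, by choosing a smooth compactification. For $Y$ smooth and projective, $[U,Y]$ is a quotient of $\CH^{\dim Y}(U\times Y)\otimes\Lambda$, and composition with a morphism $U'\to U$ of smooth varieties is induced by pullback of cycle classes. Rational varieties and finite sets of points are zero in $\CC$.

We have $X=0$ in $\CC_\Q$ if and only if $\Tor(X)<\infty$. In that case $\CH_0(X_{k(X)})/\CH_0(X)$ is a ring whose unit has order $\Tor(X)$. Hence
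\begin{equation}\label{torp}
X=0\text{ in }\CC_{\F_p}\iff p\nmid\Tor(X)\qquad(\text{if }\Tor(X)<\infty).
\end{equation}

\subsection{Weight complexes}
Let $DM$ be Voevodsky's category of effective geometric motives over $k$. We use the following facts from \cite[\S4.1]{Voe}. For a proper scheme $Y$, the presheaf with transfers $\Ztr(Y)$ of finite correspondences to $Y$ defines an object $\Mot(Y)$ of $DM$. Every separated scheme $S$ of finite type has a motive with compact support $\Mot^c(S)\in DM$, equal to $\Mot(S)$ if $S$ is proper. These motives fit into localization triangles, natural for proper maps, and $\Mot^c(S\times S')=\Mot^c(S)\otimes\Mot^c(S')$. All of this depends only on the reduced schemes.

Bondarko \cite[\S6]{Bon} constructed an exact functor from $DM$ to the bounded homotopy category of effective Chow motives, which sends a Chow motive to itself in degree zero. Passing to $\CC$ gives an exact functor
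\[
\Wt\colon DM\to K^b(\CC).
\]
It kills $\Z$. It also kills the thick subcategory $\NN$ generated by the objects $N(1)$ with $N\in DM$, which is a tensor ideal. For $Y$ proper we write $\Wt(Y)=\Wt(\Mot(Y))$.

\begin{lemma}\label{resolution}
Let $K_\bullet\to\Ztr(Y)$ be an augmented complex. Suppose that its terms are finite sums of presheaves $\Ztr(Y_a)$ with $Y_a\subset Y$ closed, and that the entries of its maps are integer multiples of inclusions. For a point $y\in Y$, define $K_\bullet(y)\to\Z$ by replacing $\Ztr(Y_a)$ with $\Z$ if $y\in Y_a$ and with $0$ otherwise. If every $K_\bullet(y)$ is a resolution of $\Z$, then $K_\bullet$ is a resolution of $\Ztr(Y)$.
\end{lemma}

\begin{proof}
For $U$ smooth and connected, $\Ztr(Y)(U)$ is free on the subvarieties $\Gamma\subset U\times Y$ that are finite and surjective over $U$. Let $y_\Gamma\in Y$ be the image of the generic point of $\Gamma$. Then $\Gamma$ belongs to $\Ztr(Y_a)(U)$ exactly when $y_\Gamma\in Y_a$. So $K_\bullet(U)=\bigoplus_\Gamma K_\bullet(y_\Gamma)$.
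\end{proof}

\begin{lemma}\label{invariance}
Let $\pi\colon P'\to P$ be a projection $P\times\P^1\to P$, a composition of blow-ups of smooth varieties in smooth centres, or a projective toric resolution of a normal toric variety. Let $Y\subset P$ be closed and proper over $k$. Then $\Wt(\pi^{-1}Y)\to\Wt(Y)$ is an isomorphism.
\end{lemma}

\begin{proof}
Call a proper scheme $F$ \emph{negligible} if the cone of $\Mot(F)\to\Z$ lies in $\NN$. Smooth projective toric varieties are negligible, being cellular and connected. By localization and the product formula, it suffices to stratify $Y$ so that over each stratum $S$ the map $\pi$ is, up to nilpotents, a projection $S\times F\to S$ with $F$ negligible. This is clear for a projection and for a single blow-up.

In the toric case we stratify by orbits. Over the orbit of a cone $\tau$ the map is a product. Its fibre $F$ is the fibre over the fixed point for the induced resolution of $\tau$, viewed as a cone in its own span. Thus $F$ is the union of the orbit closures $V(\tau')$, where $\tau'$ runs over the cones of the subdivision of $\tau$ that meet the relative interior $\tau^\circ$. These are smooth projective toric varieties, and a nonempty intersection of some of them is again one of them. By Lemma \ref{resolution}, the alternating \v Cech complex of this cover resolves $\Ztr(F)$. So modulo $\NN$, the motive $\Mot(F)$ is the chain complex of the nerve of the cover. This is also the nerve of the good cover of $\tau^\circ$ by the open stars of the $\tau'$. Hence it is contractible, and $F$ is negligible.
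\end{proof}

\subsection{Special fibres}

\begin{proposition}\label{vanishing}
Let $g\colon\X\to B$ be a projective surjective morphism from a smooth variety to a smooth curve, with geometrically irreducible generic fibre $X$. Put $E=k(\X)$ and let $\eta\in X(E)$ be the generic point. Suppose that $N\eta=z_E$ in $\CH_0(X_E)$, where $z$ is a zero-cycle on $X$ and the integer $N$ is invertible in $\Lambda$. Then $\Wt(\X_b)=0$ for every $b\in B(k)$.
\end{proposition}

\begin{proof}
By \cite[Prop.~1.6]{Ful} there is a cycle $\Gamma$ on $\P^1_E\times_EX_E$, whose components are curves dominating $\P^1_E$, such that $\Gamma(0)-\Gamma(\infty)=N\eta-z_E$. For some dense open $U\subset\X$, the components spread out to closed subschemes of $(U\times\P^1)\times_B\X$ that are finite and flat over $U\times\P^1$. They define maps from $U\times\P^1$ to the relative Hilbert scheme of $\X/B$. By Hironaka's theorem these maps extend to a variety $\Y\to\X\times\P^1$ obtained by smooth blow-ups away from $U\times\P^1$. Hence $\Gamma$ extends to a finite correspondence from $\Y$ to $\X$, supported on $\Y\times_B\X$.

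Choose a composition of smooth blow-ups $\pi\colon\X'\to\X$ such that the sections $0$ and $\infty$ over $U$ extend to morphisms $s_0,s_\infty\colon\X'\to\Y$. The closure $\bar z$ of $z$ is a finite correspondence from $B$ to $\X$. A finite correspondence with source $\X'$ is determined by its generic fibre, so
\[
\Gamma\circ s_0-\Gamma\circ s_\infty=N\pi-\bar z\circ g\circ\pi .
\]
All these correspondences are over $B$. They therefore preserve the subpresheaves given by the fibres over $b$. For instance, $\Gamma$ maps $\Ztr(\Y_b)$ into $\Ztr(\X_b)$. We restrict to these subpresheaves and apply $\Wt$.

By Lemma \ref{invariance}, the projection $q\colon\Y_b\to\X_b$ and the map $\pi\colon\X'_b\to\X_b$ become isomorphisms. Since $qs_0=qs_\infty=\pi$, the left side becomes zero. The last term factors through $\Wt(b)=0$. So the isomorphism $N\,\Wt(\pi)$ is zero.
\end{proof}

\section{The complex of a subdivision}\label{sec2}

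\subsection{Toric hypersurfaces}
Fix elements $c_m\in k$ for $m\in M$, algebraically independent over $\Q$. For a finite set $A\subset M$ with convex hull $\alpha$, put $f_A=\sum_{m\in A}c_m\chi^m$, and let $Z_A$ be its zero scheme in the normal projective toric variety $\P(\alpha)$. For a lattice polytope $\delta$ we write $Z_\delta=Z_{\delta\cap M}$. This is a very general hypersurface with Newton polytope $\delta$.

Let $\widetilde Z_A$ be the preimage of $Z_A$ in a projective toric resolution of $\P(\alpha)$. By Bertini's theorem it is smooth and transverse to the orbits, and it is irreducible if $\dim\alpha\ge2$. Lemma \ref{invariance} gives $\Wt(Z_A)=\widetilde Z_A$, and we denote this object of $\CC$ again by $Z_A$. It is zero if $\dim\alpha\le1$. It is also zero if $\alpha$ has width one, since $f_A$ is then linear in one variable.

Let $\sigma$ be a facet of $\alpha$, with torus $T$. On the chart $T\times\A^1\subset\P(\alpha)$, the hypersurface $Z_A$ has an equation $f_{A\cap\sigma}(x)+wg(x,w)=0$. The exponent of $w$ in each term is the height over $\sigma$ of the corresponding lattice point. The inclusion $Z_{A\cap\sigma}\subset Z_A$ induces a morphism in $\CC$. It is given by the rational map $x\mapsto(x,0)$, because the strict transform of $\P(\sigma)$ in a toric resolution of $\P(\alpha)$ is a toric resolution of $\P(\sigma)$.

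For a finite set $D\subset M$ and a lattice point $v\notin\aff D$, we write
\[
i_v\colon Z_D\to X_v:=Z_{D\cup\{v\}}
\]
for this morphism. After rescaling $w$, the variety $X_v$ is birational to the cyclic cover
\begin{equation}\label{cover}
\{x^uw^h=f_D(x)\}\subset T\times\A^1,
\end{equation}
where $h$ is the height of $v$ over $\Conv D$ and $x^u$ is a monomial. This cover is smooth.

\begin{lemma}\label{pyramid}
We have $h\cdot i_v=0$.
\end{lemma}

\begin{proof}
We may assume $d=\dim T\ge2$. The cover \eqref{cover} is finite and flat over $T$. Extend it to a morphism $\pi\colon X\to\P^d$ with $X$ smooth and projective. Let $\eta$ be the generic point of $Z_D$, viewed over $L=k(Z_D)$, and let $z$ be a $k$-point of $Z_D\cap T$. Then $\eta=z$ in $\CH_0(\P^d_L)$. Pulling back by $\pi$ gives $h\cdot(\eta,0)=h\cdot(z,0)$ in $\CH_0(X_L)$.
\end{proof}

\subsection{Subdivisions}
Let $n=\dim\Delta\ge2$. A function $\omega\colon\Delta\cap M\to\Z_{\ge0}$ has a lower convex envelope $\varphi$, which defines a regular subdivision $\PP$ of $\Delta$. For a cell $\alpha$ put
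\[
A_\alpha=\{m\in\alpha\cap M:\omega(m)=\varphi(m)\}.
\]
Orient the cells, giving all $n$-cells the same orientation. Let $C_j=\bigoplus_\alpha Z_{A_\alpha}$, where $\alpha$ runs over the interior cells of codimension $j$. The facet inclusions, multiplied by the incidence numbers, make $C_\bullet$ a complex in $\CC$. It is a toric version of the complexes of \cite{HS}.

\begin{theorem}\label{contractible}
If $\Tor(\Delta)$ is finite and invertible in $\Lambda$, then $C_\bullet$ is contractible.
\end{theorem}

\begin{proof}
The coefficients of $f_t=\sum_mc_mt^{\omega(m)}\chi^m$ are algebraically independent. So a smooth projective model of $\{f_t=0\}$ over $\overline{k(t)}$ has torsion order $N=\Tor(\Delta)$. A relation as in Proposition \ref{vanishing} then holds over a finite extension $E_0$ of $k(t)$, and by birational invariance it holds for every smooth projective model over $E_0$. For sufficiently divisible $e$, we can embed $E_0$ in $k(\!(t^{1/e})\!)$, and $e\varphi$ is an integral affine function on each $n$-cell. Adjoin $t^{1/e}$ to $E_0$, and rename $t^{1/e}$ and $e\omega$ as $t$ and $\omega$. Then $E_0=k(B)$ for an \'etale curve $B\to\A^1$ with a point $b$ over $0$.

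Let $P\to\A^1$ be the toric variety of the polyhedron $\{(m,a):m\in\Delta,\ a\ge\varphi(m)\}$. It is projective over $\A^1$, and its fibre over $0$ is the union of the $\P(\alpha)$ for $\alpha\in\PP$. The zero locus of $f_t$ meets this fibre in $Y=\bigcup_\alpha Z_{A_\alpha}$. The monomials of $f_t$ have no common zero on $P$. So by Bertini's theorem, $f_t$ defines a smooth variety in a projective toric resolution of $P$. Let $\X$ be its base change to $B$. Lemma \ref{invariance} and Proposition \ref{vanishing} give $\Wt(Y)=\Wt(\X_b)=0$.

Define $K_\bullet$ like $C_\bullet$, with $\Ztr(Z_{A_\alpha})$ in place of $Z_{A_\alpha}$, and map $K_0$ to $\Ztr(Y)$ by the sum of the inclusions. Let $y\in Y$ lie in the orbit of the cell $\tau$. Then $y\in Z_{A_\alpha}$ if and only if $\tau\subset\alpha$. Hence $H_j(K_\bullet(y))=H^{n-j}_c(\Omega,\Z)$, where $\Omega$ is the intersection of the open star of $\tau$ with the interior of $\Delta$. The set $\Omega$ is open in $M_\R$. It is contractible, because shrinking towards a point of $\tau^\circ$ moves it into a convex subset of itself. By Poincar\'e duality $K_\bullet(y)$ resolves $\Z$. By Lemma \ref{resolution}, $K_\bullet$ resolves $\Ztr(Y)$.

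For $V\in\CC$, apply the homological functor $\Hom_{K^b(\CC)}(V,\Wt(-))$ to the stupid filtration of $K_\bullet$. Each $\Wt(Z_{A_\alpha})$ lies in degree zero, so the resulting spectral sequence degenerates and gives
\[
H_j([V,C_\bullet])=\Hom_{K^b(\CC)}(V[j],\Wt(Y))=0 .
\]
A contraction $s$ is now built by induction on $j$. The element $\id-s_{j-1}d\in[C_j,C_j]$ is a cycle of $[C_j,C_\bullet]$, so it equals $ds_j$ for some $s_j\in[C_j,C_{j+1}]$.
\end{proof}

Let $\delta\subset\Delta$ be interior. We say that a set $S$ of lattice points of $\Delta\setminus\aff\delta$ \emph{surrounds} $\delta$ if every nonzero affine function on $M_\R$ that vanishes on $\delta$ is negative at some point of $S$. The set of all lattice points of $\Delta\setminus\aff\delta$ surrounds $\delta$. If $\dim\delta=\dim\Delta$, this set is empty.

Let $\overline M$ be the quotient of $M$ by the saturated sublattice parallel to $\delta$. Let $q\colon M\to\overline M$ be the affine projection with $q(\delta)=0$. If $v$ has height $h>0$ over $\delta$, then $q(v)$ is $h$ times a primitive vector.

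\begin{corollary}\label{identity}
Assume that $\Tor(\Delta)$ is finite and invertible in $\Lambda$. Let $D\subset\Delta\cap M$ be such that $\delta=\Conv D$ is interior, and let $S$ surround $\delta$. Then
\begin{equation}\label{eq:id}
\id_{Z_D}=\sum_\sigma i_\sigma\circ r_\sigma+\sum_{v\in S}r_v\circ i_v
\end{equation}
for some $r_\sigma\in[Z_D,Z_{D\cap\sigma}]$ and $r_v\in[X_v,Z_D]$. Here $\sigma$ runs over the facets of $\delta$ that are interior in $\Delta$, and $i_\sigma\colon Z_{D\cap\sigma}\to Z_D$ is the inclusion.
\end{corollary}

\begin{proof}
If $\overline M\ne0$, the polytope $Q=\Conv q(S)$ contains $0$ in its interior. Choose $S'\subset S$ mapping bijectively onto the vertices of $Q$. If $\overline M=0$, put $S'=\emptyset$. Let $\omega$ be $0$ on $D$, be $1$ on $S'$, and be a large constant on the other lattice points. Then $\delta$ is a cell and $A_\delta=D$.

For a cell $\alpha\supsetneq\delta$ we have $A_\alpha=\{m:\ell(q(m))=\omega(m)\}$, where $\ell$ is a linear form on $\overline M_\R$ with $\ell\circ q\le\omega$. In particular $\ell\le1$ on $Q$, so these forms $\ell$ lie in a bounded set independent of the constant. If the constant is large, $A_\alpha\setminus D$ therefore consists of the points of $S'$ lying over the face $\{\ell=1\}$ of $Q$. If $\dim\alpha=\dim\delta+1$, this face is a vertex, so $A_\alpha=D\cup\{v\}$ with $v\in S$. Now take the $(\delta,\delta)$-entry of the equation $\id=ds+sd$ given by Theorem \ref{contractible}.
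\end{proof}

\section{Rigidity}\label{sec3}

In this section $\Lambda=\F_p$. We give conditions under which the terms of \eqref{eq:id} are nilpotent for every choice of $r_\sigma$ and $r_v$.

\subsection{Families of correspondences}
The first lemma is the standard rigidity argument, as in \cite{Lec}.

\begin{lemma}\label{rigid}
Let $V$ and $Y$ be smooth projective varieties over $k$.
\begin{enumerate}
\item For every embedding of $k$ in an algebraically closed field $K$, the map $[V,Y]\to[V_K,Y_K]$ is injective.
\item Let $B$ be a smooth connected curve, $K=\overline{k(B)}$ and $\gamma\in[V\times B,Y]$. For every $b\in B(k)$, the restriction of $\gamma$ to the geometric generic fibre equals $(\gamma_b)_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), spread out a relation over $K$ to a smooth $k$-variety and restrict it to a general closed point. For (2), we may assume $B$ projective. Restricting $\gamma$ to $K$-points of $B$ defines a homomorphism $\Pic(B_K)\to[V_K,Y_K]$. It vanishes on the divisible group $\Pic^0(B_K)$, since the target is killed by $p$. So it takes the same value at $b$ and at the geometric generic point.
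\end{proof}

\begin{lemma}\label{specialize}
Let $V,Y$ be as above, and let $K=\overline{k(t)}$. Let $\U\to\A^1$ be a smooth morphism such that $\U_K$ and $\U_0$ are irreducible. Let $j\colon V\times\A^1\dashrightarrow\U$ be a rational map over $\A^1$, defined at the generic point of $V\times\{0\}$. Then for every $r\in[\U_K,Y_K]$ there is $r_0\in[\U_0,Y]$ with
\[
r\circ j_K=(r_0\circ j_0)_K .
\]
\end{lemma}

\begin{proof}
There is a smooth connected curve $B$, finite over $\A^1$, such that $r$ comes from some $\tilde r\in[\U_B,Y]$. Choose $b\in B$ over $0$. As $\U_B$ is smooth, $\tilde r$ restricts to a class $r_0$ on the fibre $\U_0$ over $b$. Apply Lemma \ref{rigid}(2) to $\tilde r\circ j_B$.
\end{proof}

When we apply this to a family given by an equation, $\U$ means the locus where the family is smooth over $\A^1$. We will also use that any finite algebraically independent family in $K$ is the image of a corresponding family of the $c_m$ under some field embedding $\iota\colon k\to K$. Base change along $\iota$ is written $\iota^*$, while a subscript $K$ always refers to the standard inclusion $k\subset K$.

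\subsection{Facets}

\begin{proposition}\label{facet}
Let $\sigma$ be a facet of a lattice polytope $\delta$. Suppose that some $v\in\delta\cap M$ has height prime to $p$ over $\sigma$. Then $r\circ i_\sigma=0$ for every $r\in[Z_\delta,Z_\sigma]$.
\end{proposition}

\begin{proof}
We may assume $\dim\sigma\ge2$. On the chart $T\times\A^1$ of $\sigma$, write the equation of $Z_\delta$ as $f_{\sigma\cap M}(x)+c_vx^uw^h+wg(x,w)=0$, where the middle term is that of $v$. Consider the family
\[
\U:\quad f_{\sigma\cap M}(x)+c_vx^uw^h+t\,wg(x,w)=0 ,
\]
with the map $j\colon Z_\sigma\times\A^1\dashrightarrow\U$ given by $w=0$. Its fibre over $0$ is the cover \eqref{cover}, and $j_0=0$ by Lemma \ref{pyramid}.

Choose $\iota\colon k\to K$ that fixes $c_m$ for $m\in(\sigma\cap M)\cup\{v\}$ and multiplies the other coefficients of $f_{\delta\cap M}$ by $t$. Then $\iota^*Z_\sigma=(Z_\sigma)_K$, the variety $\iota^*Z_\delta$ is birational to $\U_K$, and $\iota^*i_\sigma=j_K$. Lemma \ref{specialize} gives
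\[
\iota^*(r\circ i_\sigma)=(\iota^*r)\circ j_K=(r_0\circ j_0)_K=0 .
\]
Now apply Lemma \ref{rigid}(1) to $\iota$.
\end{proof}

\subsection{Cyclic covers}
The preceding proof deforms a hypersurface while keeping a boundary divisor fixed. For $X_v$ there is no spare coefficient with which to do this. If $\delta$ is down-closed, we can use translations instead, and then move the ramification divisor inside the cover.

\begin{proposition}\label{coface}
Let $\delta$ be down-closed of dimension $d\ge2$, let $D=\delta\cap M$, and let $v\notin\aff\delta$ be a lattice point of any height. Then $(r\circ i_v)^2=0$ for every $r\in[X_v,Z_\delta]$.
\end{proposition}

\begin{proof}
Use coordinates in which $\delta$ is down-closed, so that $f=f_D$ is a polynomial in $x_1,\dots,x_d$ with constant term $c_0$. Put $Z=\widetilde Z_D$, $X=\{x^uw^h=f\}$, $i=i_v$ and $e=r\circ i$. In Steps 1--3 we assume $u=0$.

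\emph{Step 1: $r$ deforms.} Consider the families
\[
\X=\{w^h=f+\lambda\},\qquad\ZZ=\{f+\lambda=0\}
\]
over the $\lambda$-line, where $\ZZ$ is taken in the chosen toric resolution of $\P(\delta)$. Near $\lambda=0$ both are smooth, and $\ZZ$ is projective. We claim that there is an \'etale neighbourhood $(C,o)$ of $0$ and a cycle class $R$ on $\X_C\times_C\ZZ_C$ whose fibre over $o$ represents $r$.

Indeed, choose an algebraically closed field $k_0\subset k$ that contains $c_m$ for $m\neq0$, such that $c_0\notin k_0$ and $k=\overline{k_0(c_0)}$. Letting the constant term vary gives two families over $\A^1_{k_0}$, with geometric generic fibres $X$ and $Z$. A cycle representing $r$ spreads out over an \'etale curve over $\A^1_{k_0}$. Extend scalars to $k$, let $o$ be the $k$-point given by the geometric generic point, and write the constant term as $c_0+\lambda$. This proves the claim. We shrink $C$ so that both families are smooth over it.

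\emph{Step 2: $e^2$ factors through a moved divisor.} Substitute $\lambda=t^h$. Let $B$ be the component of the resulting base change of $C$ that contains $b=(o,0)$. It is \'etale over the $t$-line. Fix $\zeta\in k$ with $\zeta^h=-1$. There are rational maps
\begin{align*}
j&\colon Z\times B\dashrightarrow\X_B=\{w^h=f+t^h\},&&\text{given by }w=t,\\
j'&\colon\ZZ_B=\{f+t^h=0\}\dashrightarrow X,&&\text{given by }w=\zeta t .
\end{align*}
Over $b$, both restrict to $i$. Represent $r\circ j'\in[\ZZ_B,Z]$ by a cycle $R'$ on $\ZZ_B\times Z$. Since $\ZZ_B\to B$ is smooth and projective, we can compose $R$ and $R'$ relative to $B$, and this commutes with restriction to fibres. We get a class $\rho\in[\X_B,Z]$ with $\rho_b=r\circ i\circ r$. Thus $\rho\circ j\in[Z\times B,Z]$ restricts to $e^2$ over $b$. By Lemma \ref{rigid}(2),
\begin{equation}\label{square}
(e^2)_K=\rho_K\circ j_K,\qquad K=\overline{k(t)} .
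\end{equation}

\emph{Step 3: specialize to $t=\infty$.} Put $s=1/t$ and $w=t(1+s^hw')$. The equation $w^h-t^h=f$ becomes
\[
\sum_{a=1}^h\binom ha s^{h(a-1)}(w')^a=f(x),
\]
and $j$ is given by $w'=0$. This is a family over the $s$-line whose fibre over $0$ is the smooth rational variety $\{hw'=f(x)\}$. That fibre is zero in $\CC$, so $\rho_K\circ j_K=0$ by Lemma \ref{specialize}. By \eqref{square} and Lemma \ref{rigid}(1), we get $e^2=0$.

\emph{Step 4: arbitrary $u$.} Since $\delta$ is down-closed, translations act linearly and invertibly on the space of polynomials supported in $D$. Hence $f(x_1-t^{-1},\dots,x_d-t^{-1})$ is supported in $D$ and has algebraically independent coefficients. Choose $\iota\colon k\to K$ that carries $f$ to this polynomial. Put $y_a=x_a-t^{-1}$ and rescale $w$ by a fractional power of $t$. This identifies $\iota^*Z$ birationally with $Z_K$, and $\iota^*X$ with the geometric generic fibre of
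\[
\U:\quad w^h\prod_{a=1}^d(1+ty_a)^{u_a}=f(y),\qquad\prod_{a=1}^dy_a(1+ty_a)\ne0 .
\]
The map $\iota^*i$ becomes the inclusion of the constant divisor $\{w=0\}$. By Lemma \ref{specialize}, $\iota^*e$ is therefore conjugate to $(r_0\circ i_0)_K$, where $i_0$ is the inclusion of $Z$ in $\U_0=\{w^h=f\}$ and $r_0\in[\U_0,Z]$. We have $(r_0\circ i_0)^2=0$ by the case $u=0$. So $\iota^*(e^2)=0$, and hence $e^2=0$.
\end{proof}

\section{Inclusions of polytopes}\label{sec4}

Recall that $\Delta$ is \emph{smooth} if the primitive edge vectors at each vertex form a basis of $M$. In that case we can avoid all heights divisible by $p$.

\begin{lemma}\label{smooth}
Let $\Delta$ be smooth, and let $\delta\subset\Delta$ be interior, of positive dimension and of width at least two. For every prime $p$, the set $S_p$ of lattice points of $\Delta$ whose height over $\delta$ is prime to $p$ surrounds $\delta$.
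\end{lemma}

\begin{proof}
We have $S_p=\{v\in\Delta\cap M:q(v)\notin p\overline M\}$. Suppose that a nonzero affine function $\ell$ vanishes on $\delta$ and is nonnegative on $S_p$. Then $\overline M\ne0$. Since $\delta$ is interior, $\ell$ attains a negative minimum $-c$ on $\Delta$, at a vertex $v_0$. Choose affine lattice coordinates $y_1,\dots,y_n$ with origin $v_0$ such that $\Delta\subset\R^n_{\ge0}$ and the basis vectors $e_1,\dots,e_n$ lie in $\Delta$. Then $\ell=-c+\sum\ell_ay_a$ with all $\ell_a\ge0$. Since $\ell(v_0)<0$, we have $q(v_0)\in p\overline M$.

Fix an index $a$. The function $y_a$ is not identically $0$ on $\delta$, because $\delta$ is interior. It is not identically $1$, since otherwise $y_a-1$ would define an integral linear form on $\overline M$ with value $-1$ at $q(v_0)$. Its image on $\delta$ is not $[0,1]$, because $\delta$ has width at least two. So $y_a\ge2$ at some point of $\delta$. Evaluating $\ell$ there gives $2\ell_a\le c$. Hence $\ell(e_a)<0$, and $q(e_a)\in p\overline M$.

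The points $v_0,e_1,\dots,e_n$ generate $M$ affinely. It follows that $\overline M=q(M)\subset p\overline M$, a contradiction.
\end{proof}

\begin{proposition}\label{subsets}
Assume that $\Tor(\Delta)$ is finite. Let $D\subset\Delta\cap M$ be such that $\Conv D$ is interior and has dimension at least two. Then $\Tor(\widetilde Z_D)$ is finite. If $\Delta$ is smooth, each of its prime factors divides $\Tor(\Delta)$.
\end{proposition}

\begin{proof}
Take $\Lambda=\Q$ for the first claim, and $\Lambda=\F_p$ with $p\nmid\Tor(\Delta)$ for the second. By \eqref{torp}, it suffices to show that $Z_D=0$ in $\CC$ for every $D$ with interior convex hull. Suppose not, and choose a counterexample for which $\delta=\Conv D$ has minimal dimension. Then $\delta$ has dimension and width at least two.

Let $S$ be the set of lattice points of $\Delta$ whose height over $\delta$ is invertible in $\Lambda$. It surrounds $\delta$: this is automatic for $\Lambda=\Q$, and is Lemma \ref{smooth} for $\Lambda=\F_p$. The first sum in \eqref{eq:id} vanishes by minimality, and the second by Lemma \ref{pyramid}. So $Z_D=0$, a contradiction.
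\end{proof}

\begin{theorem}\label{main}
Let $\delta\subset\Delta$ be lattice polytopes with $\delta\not\subset\partial\Delta$ and $\dim\delta\ge2$. Assume that
\begin{enumerate}
\item $\Delta$ is smooth, or
\item $\delta$ is down-closed, or
\item $\dim\delta=\dim\Delta$ and $\delta$ satisfies \textup{(G)}.
\end{enumerate}
If $\Tor(\Delta)$ is finite, then $\Tor(\delta)$ is finite and each of its prime factors divides $\Tor(\Delta)$. In particular, $\Tor(\Delta)=1$ implies $\Tor(\delta)=1$.
\end{theorem}

\begin{proof}
Proposition \ref{subsets} gives the finiteness and case (1). In the other two cases $\delta$ satisfies (G), since a down-closed polytope contains the standard simplex. Let $p\nmid\Tor(\Delta)$ and $\Lambda=\F_p$. Let $J$ be the Jacobson radical of the ring $\mathcal E=[Z_\delta,Z_\delta]$. It contains every nil one-sided ideal. Consider \eqref{eq:id} for $D=\delta\cap M$, with $S$ the set of all lattice points of $\Delta\setminus\aff\delta$.

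For $a\in\mathcal E$, Proposition \ref{facet} gives $(r_\sigma a)i_\sigma=0$, and so $(i_\sigma r_\sigma a)^2=0$. Thus $i_\sigma r_\sigma$ generates a nil right ideal and lies in $J$. In case (3) the set $S$ is empty. In case (2), Proposition \ref{coface} gives $(ar_vi_v)^2=0$ for all $a\in\mathcal E$, so $r_vi_v\in J$. In both cases $1\in J$, which means that $\mathcal E=0$. By \eqref{torp}, $p\nmid\Tor(\delta)$.
\end{proof}

\begin{remark}\label{missing}
Suppose one knew that $r\circ i_v$ is nilpotent modulo $p$ for every lattice polytope $\delta$, every $v$ and every $r\in[X_v,Z_\delta]$. Applying \eqref{eq:id} to a counterexample of minimal dimension would then prove Theorem \ref{main} for all pairs. This is a cycle-theoretic form of question (Q2) in \cite{Moe}. We cannot prove it in general when $p$ divides the height of $v$. Computing the action on cohomology is not enough by itself, since homologically trivial integral correspondences need not be nilpotent \cite{Ott}.
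\end{remark}

\section{Variation of stable birational type}\label{sec5}

We now assume only that $\delta$ is not stably rational. The argument refines the variation arguments of \cite{Shi}, \cite[Thm.~4.1]{NO} and \cite[\S3]{Moe}, by keeping track of the smallest face on which the stable birational type depends.

\begin{definition}\label{defW}
A lattice polytope $\delta$ satisfies \emph{condition} (W) if for every face $F\ne\delta$, including $F=\emptyset$, there is a regular integral subdivision of $\delta$ such that
\begin{enumerate}
\item $F$ is empty or is a cell, and
\item every positive-dimensional cell that contains $F$ and is not contained in $\partial\delta$ has width one.
\end{enumerate}
\end{definition}

\begin{lemma}
If $\delta$ satisfies \textup{(M)}, or has a regular unimodular triangulation, then it satisfies \textup{(W)}.
\end{lemma}

\begin{proof}
Assume (M). Choose a facet containing $F$, and a lattice point $m\in\delta$ of height one over it and of height at most one over every facet. Take the regular subdivision obtained by pulling $m$. It does not subdivide $F$, as $m\notin F$. Each positive-dimensional cell not in $\partial\delta$ has the form $\Conv(G\cup\{m\})$, where $G$ is a nonempty face with $m\notin G$. Some facet contains $G$ but not $m$. The height over that facet shows that the cell has width one.

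Now assume that a convex function $\varphi$ induces a unimodular triangulation. For $F=\emptyset$, take this triangulation. Otherwise choose one of its simplices $\tau\subset F$ with $\dim\tau=\dim F$. Normalize $\varphi$ to be nonnegative and to vanish exactly on $\tau$. Put $\omega=0$ on $F\cap M$ and $\omega=\varphi$ on the other lattice points. Then $F$ is a cell of the subdivision defined by $\omega$.

An affine function vanishing on $F$ is bounded above by $\omega$ if and only if it is bounded above by $\varphi$. So the cells properly containing $F$ are the polytopes $\Conv(F\cup\tau')$, for the simplices $\tau'\supsetneq\tau$ of the triangulation. Take a vertex of $\tau'$ that is not in $\tau$. Its barycentric coordinate is an integral affine function on $\aff\tau'$ which vanishes on $F$. It shows that the cell has width one.
\end{proof}

Let $K$ now be the field of Puiseux series over $k$, and write $\sbb{X}$ for the stable birational class of $X$. The motivic volume \cite{NS} is a homomorphism $\Vol$ from the free abelian group on such classes over $K$ to that over $k$, with $\Vol\sbb{X_K}=\sbb X$. Suppose that a regular integral subdivision of a lattice polytope $\delta$ is induced by a convex function $\varphi$ with integer values on $\delta\cap M$. Put $f_t=\sum_{m\in\delta\cap M}c_mt^{\varphi(m)}\chi^m$. By \cite[\S3]{NO},
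\begin{equation}\label{volume}
\Vol\sbb{\{f_t=0\}}=\sum_{\alpha\not\subset\partial\delta}(-1)^{\dim\delta-\dim\alpha}\sbb{Z_\alpha},
\end{equation}
where $\alpha$ runs over cells. Cells of dimension at most one contribute multiples of the class of a point.

\begin{theorem}\label{literal}
Let $\delta\subset\Delta$ be lattice polytopes of the same dimension $\ge2$. If $\delta$ satisfies \textup{(W)} and is not stably rational, then $\Delta$ is not stably rational.
\end{theorem}

\begin{proof}
Call a Laurent polynomial with support $\delta\cap M$, over any algebraically closed field of characteristic $0$, \emph{generic} if its coefficients are algebraically independent over $\Q$. Call a subset $G\subset\delta$ \emph{determining} if any two generic polynomials with the same coefficients on $G\cap M$ define stably birational hypersurfaces. Stable birationality is unaffected by extensions of algebraically closed fields, so we may enlarge the field freely. We need two facts.

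(a) \emph{If $Z_\delta$ is stably birational to $Z_\alpha$, where $\alpha$ is a lattice polytope of dimension at least two, then $\alpha\cap\delta$ is determining.} Let $f,f'$ be generic and agree on $\alpha\cap\delta$. Extend both to the lattice points of $\alpha\setminus\delta$ by the same new transcendental coefficients. The given equivalence is defined over the algebraic closure of $\Q(c_m:m\in(\alpha\cup\delta)\cap M)$. Transport it along the two embeddings of this field given by $f$ and $f'$. This shows that $\{f=0\}$ and $\{f'=0\}$ are stably birational to the same hypersurface with Newton polytope $\alpha$.

(b) \emph{If $G$ and $G'$ are determining, then so is $G\cap G'$.} Let $f,f'$ be generic and agree on $G\cap G'$. By comparing both with a third polynomial, we may assume that the remaining coefficients of $f'$ are algebraically independent over those of $f$. Let $f''$ agree with $f$ on $G$ and with $f'$ off $G$. Then $f''$ is generic and agrees with $f'$ on $G'$. So all three hypersurfaces are stably birational.

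Suppose that $\Delta$ is stably rational. Choose a regular integral subdivision of $\Delta$ with $\delta$ as a cell. By \eqref{volume} applied to $\Delta$, the term $\sbb{Z_\delta}$ must cancel. So $\sbb{Z_\delta}=\sbb{Z_\alpha}$ for another cell $\alpha$. By (a), the face $\alpha\cap\delta\ne\delta$ is determining. Let $F\ne\delta$ be a minimal determining face, possibly empty.

Take the subdivision of $\delta$ given by (W) for $F$, and choose $\varphi$ to vanish on $F$. Then $f_t$ and $f_{\delta\cap M}$ are generic over $K$ and agree on $F$. Hence the left side of \eqref{volume} equals $\sbb{Z_\delta}$. It follows that $\sbb{Z_\delta}=\sbb{Z_\beta}$ for some cell $\beta\not\subset\partial\delta$ of dimension at least two. By (a) and (b), $\beta\cap F$ is determining. It is a face of $F$, and so a face of $\delta$. By minimality $F\subset\beta$. Then $\beta$ has width one and $Z_\beta$ is rational, a contradiction.
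\end{proof}

\section{Applications}\label{sec6}

\subsection{Quartics and cubic threefolds}

\begin{corollary}\label{quartics}
Suppose that $\Delta$ has an interior subpolytope that is unimodularly equivalent to $4\Delta_d$ with $d\ge2$, or to $3\Delta_4$. Then $\Delta$ has no decomposition of the diagonal. In particular it is neither stably rational nor retract rational.
\end{corollary}

\begin{proof}
Both polytopes are down-closed. We have $\Tor(4\Delta_d)\ne1$ by \cite[Thm.~1.1]{BBPZ}. We have $\Tor(3\Delta_4)\ne1$ by \cite{EFS} together with Voisin's criterion \cite{Voi17}. Apply Theorem \ref{main}(2).
\end{proof}

For example, let $f(x_1,\dots,x_d)$ be a general quartic polynomial, or a general cubic polynomial with $d=4$. Let $v_1,\dots,v_s\in\Z^r$ be nonzero vectors that positively span $\R^r$, and let $u_1,\dots,u_s\in\Z^d$ be arbitrary. Then the Newton polytope of
\[
f(x)+\sum_{j=1}^sx^{u_j}w^{v_j}
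\]
is not stably rational. The double cones of \cite{Moe} correspond to the case where the $v_j$ are the basis vectors and their negatives.

\subsection{Monomial subsystems}
Specialization theorems for the diagonal usually require control over the singularities of the special member. For monomial subsystems on a smooth toric variety, none is needed.

\begin{corollary}
Let $L$ be an ample line bundle on a smooth projective toric variety, and suppose that a very general member of $|L|$ has a decomposition of the diagonal. Let $V\subset|L|$ be a torus-invariant linear subsystem without fixed components, whose image has dimension at least two. Then every resolution of a very general member of $V$ has a decomposition of the diagonal.
\end{corollary}

\begin{proof}
The subsystem is spanned by a set $D$ of lattice points in the polytope of $L$. It has no fixed component exactly when $\Conv D$ is interior. Its very general member is birational to the product of $Z_D$ with a torus. Apply Proposition \ref{subsets}.
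\end{proof}

\end{document}
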